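\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
\Large\bf A short proof of the limit theorems for Markovian Hawkes processes with a large initial intensity
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A linear Hawkes process with an exponential exciting function is driven by a one-dimensional Markov process. Gao and Zhu proved four limit theorems for it as the initial intensity tends to infinity: laws of large numbers and central limit theorems, on bounded and on growing time intervals. We give a short, self-contained proof of all four. One maximal inequality for the ratio of the intensity to its fluid limit gives the laws of large numbers and tightness in every regime. The exponential martingale behind this inequality also identifies the limits. No moments are computed and no functional limit theorem is invoked. The proof also removes two restrictions on the time horizon.
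\end{abstract}

\section{Introduction}

A counting process $N$ with $N_0=0$ has intensity $\lambda$ if $\lambda$ is nonnegative and predictable and
\[
M_t:=N_t-\int_0^t\lambda_s\,ds
\]
is a local martingale. In the linear Hawkes process \cite{Hawkes}, the intensity is a base rate $\mu\ge0$ plus a contribution $h(t-\tau)$ from each earlier point $\tau$. We take $h(t)=\alpha e^{-\beta t}$ with $\alpha,\beta>0$. The accumulated contributions then form a Markov process $Z$, and the model reads
\begin{equation}\label{model}
dZ_t=-\beta Z_t\,dt+\alpha\,dN_t,\qquad \lambda_t=\mu+Z_{t-},\qquad Z_0=n>0.
\end{equation}
There is no explosion, because $\lambda_t\le\mu+n+\alpha N_{t-}$. Throughout, $\kappa:=\alpha-\beta$.

Gao and Zhu \cite{GZ} determined the behavior of $Z$ and $N$ as $n\to\infty$. Their results are Theorems~\ref{T1}--\ref{T4} below. The purpose of this paper is to prove them more simply.

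We work with the ratio $V_t=Z_t/(ne^{\kappa t})$. Its oscillation on an interval is bounded by a martingale whose bracket is linear in $V$. The oscillation therefore appears on both sides of the exponential martingale inequality, and we can solve for it. The result, Proposition~\ref{max}, holds for every $\alpha,\beta,\mu,n$ and every interval, and its proof takes a few lines. On the whole time range it gives the laws of large numbers. On short intervals it gives tightness. On late intervals it shows that super-critical fluctuations freeze. What remains is to identify the limit laws, and one characteristic function computation does this for all three Gaussian regimes.

\textbf{Related Literature.}
The closest work is \cite{GZ} itself. There the case $\mu>0$ is reduced to $\mu=0$ through the immigration--birth representation and known large-time results. The almost sure limits and the tightness in Theorem~\ref{T2} rest on explicit moments and fourth-moment bounds. The Gaussian limits come from asymptotics of the nonlinear equation for the moment generating function, treated regime by regime. The long-time functional limits use a theorem of Aldous \cite{Aldous} and a diffusion approximation theorem from \cite{EK}. We need none of these steps. We do keep two elementary identities from \cite{GZ}, which we rederive as \eqref{V} and \eqref{N}.

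Li and Pang \cite{LP} treat high-intensity limits of marked Hawkes processes through the immigration--birth representation. Sen, Selvamuthu and Selvaraju \cite{SSS} treat a different high-intensity scaling with the martingale functional central limit theorem \cite[Chapter~7]{EK}. That theorem would also yield Theorem~\ref{T2}, but the almost sure limits and the critical case would then need other tools. Here the estimate needed for the almost sure limits already contains tightness, so the general theorem can be dispensed with. For related results, see Jaisson and Rosenbaum \cite{JR} on nearly critical Hawkes processes, and M\"ohle and Vetter \cite{MV} on branching processes with a large initial state.

Our ingredients are classical. Inequality \eqref{ville} is of the kind used by Freedman \cite{Freedman} and, for fluid limits, by Darling and Norris \cite{DN}. Stopping a complex exponential martingale is the standard route to martingale central limit theorems \cite[Chapter~VIII]{JS}. The use of a Riccati equation to identify a square-root diffusion goes back at least to \cite{KW,PY}, and was applied to scaling limits of Hawkes processes in \cite{ER}. Our contribution is to reduce all four theorems to one inequality and one martingale.

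\textbf{Organization of this paper.}
Section~2 states the four theorems. Section~3 proves the maximal inequality and deduces the theorems. Two short auxiliary proofs are placed in the appendix.

\section{Main results}

The space $D[a,b]$ of c\`adl\`ag paths carries the Skorohod $J_1$ topology, and $\Rightarrow$ denotes convergence in distribution as $n\to\infty$ through real values. An almost sure statement needs a coupling of the processes for different $n$. We prove these statements along the integers for \emph{every} coupling. We also prove them for real $n$ whenever $Z$ is nondecreasing in $n$, as it is when all the processes are obtained by thinning one Poisson random measure. Put
\[
\psi(t):=\int_0^te^{\kappa s}\,ds,\qquad w(t):=\int_0^te^{-\kappa s}\,ds.
\]

\subsection{Limit theorems with large $Z_0$}

We begin with a bounded time interval.

\begin{theorem}\label{T1}
For every $T>0$, almost surely,
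\[
\sup_{0\le t\le T}\left|\frac{Z_t}{n}-e^{\kappa t}\right|\to0,\qquad
\sup_{0\le t\le T}\left|\frac{N_t}{n}-\psi(t)\right|\to0 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $B$ be a standard Brownian motion, and set
\[
G_t:=\alpha e^{\kappa t}B_{w(t)},\qquad H_t:=\frac{G_t}{\alpha}+\frac{\beta}{\alpha}\int_0^tG_s\,ds .
\]
For every $T>0$, in $D[0,T]$,
\[
\left(\frac{Z_t-ne^{\kappa t}}{\sqrt n}\right)_{t\le T}\Rightarrow G,\qquad
\left(\frac{N_t-n\psi(t)}{\sqrt n}\right)_{t\le T}\Rightarrow H .
\]
\end{theorem}

Both limits are continuous centered Gaussian processes. For $s\le t$,
\[
\mathrm{Cov}(G_s,G_t)=\alpha^2e^{\kappa(s+t)}w(s)=
\begin{cases}
\frac{\alpha^2}{\kappa}\left(e^{\kappa(s+t)}-e^{\kappa t}\right),&\kappa\ne0,\\
\alpha^2s,&\kappa=0,
\end{cases}
\]
which is how $G$ is specified in \cite{GZ}.

\subsection{Limit theorems with large $Z_0$ and large time}

When time also grows, the sign of $\kappa$ matters. Write $\tau_n:=(\log n)/\kappa$ if $\kappa>0$, and $t_n:=(\log n)/|\kappa|$ if $\kappa<0$.

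\begin{theorem}\label{T3}
(i) (Super-critical case) If $\kappa>0$ and $T>0$, then almost surely
\[
\sup_{0\le s\le T}\left|\frac{Z_{s\tau_n}}{n^{1+s}}-1\right|\to0,\qquad
\sup_{0\le s\le T}\left|\frac{N_{s\tau_n}}{n^{1+s}}-\frac{1-n^{-s}}{\kappa}\right|\to0 .
\]
(ii) (Sub-critical case) If $\kappa<0$ and $0<T<1$, then almost surely, and in probability,
\[
\sup_{0\le s\le T}\left|\frac{Z_{st_n}}{n^{1-s}}-1\right|\to0,\qquad
\sup_{0\le s\le T}\left|\frac{N_{st_n}}{n}-\frac{1-n^{-s}}{|\kappa|}\right|\to0 .
\]
\end{theorem}

\begin{theorem}\label{T4}
(i) (Critical and nearly critical cases) Fix $\beta>0$ and $\gamma\in\mathbb R$, and take $\alpha=\alpha_n:=\beta+\gamma/n$ in \eqref{model}. Let $X\ge0$ be the square-root diffusion
\begin{equation}\label{CIR}
dX_t=(\beta\mu+\gamma X_t)\,dt+\beta\sqrt{X_t}\,dB_t,\qquad X_0=1 .
\end{equation}
For every $T>0$, in $D[0,T]$,
\[
\left(\frac{Z_{nt}}{n}\right)_{t\le T}\Rightarrow X,\qquad
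\left(\frac{N_{nt}}{n^2}\right)_{t\le T}\Rightarrow\left(\int_0^tX_s\,ds\right)_{t\le T}.
\]
(ii) (Super-critical case) Let $\kappa>0$ and $0<t<T$, and let $\xi$ be centered normal with variance $\alpha^2/\kappa$. In $D[t,T]$, with the limits regarded as constant paths,
\[
\left(\frac{Z_{s\tau_n}-n^{1+s}}{n^{1/2+s}}\right)_{t\le s\le T}\Rightarrow\xi,\qquad
\left(\frac{N_{s\tau_n}-(n^{1+s}-n)/\kappa}{n^{1/2+s}}\right)_{t\le s\le T}\Rightarrow\frac{\xi}{\kappa}.
\]
(iii) (Sub-critical case) Let $\kappa<0$. The finite-dimensional distributions of
\[
\left(\frac{Z_{st_n}-n^{1-s}}{\sqrt{n^{1-s}}}\right)_{0\le s<1}
\]
converge to those of a centered Gaussian family $R$ with $\mathrm{Cov}(R_u,R_v)=\alpha^2/|\kappa|$ for $u=v>0$, and $\mathrm{Cov}(R_u,R_v)=0$ otherwise.
\end{theorem}

These statements are slightly stronger than the originals. In \cite{GZ}, both the almost sure convergence in Theorem~\ref{T3}(ii) and Theorem~\ref{T4}(ii) are restricted to $T<\frac12$.

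\section{Proofs of Main Results}

All cases $\mu\ge0$ are treated together. The letter $C$ denotes a constant that does not depend on $n$. We write $O_P(1)$ for a quantity bounded in probability, and $o_P(1)$ for one that tends to zero in probability.

\subsection{A maximal inequality}

Let $V_t:=Z_t/(ne^{\kappa t})$. By \eqref{model}, $dZ_t=(\kappa Z_t+\alpha\mu)\,dt+\alpha\,dM_t$, so
\begin{equation}\label{V}
V_t=1+\frac{\alpha}{n}\int_0^te^{-\kappa s}\,(dM_s+\mu\,ds).
\end{equation}
Also $\alpha N_t=Z_t-n+\beta\int_0^tZ_s\,ds$ and $\alpha\psi(t)=e^{\kappa t}-1+\beta\psi(t)$, so
\begin{equation}\label{N}
N_t-n\psi(t)=\frac n\alpha\left(e^{\kappa t}(V_t-1)+\beta\int_0^te^{\kappa s}(V_s-1)\,ds\right).
\end{equation}

Let $\phi(z):=e^z-1-z$. For a bounded measurable deterministic function $f$, real or complex, define
\[
\cE_t(f):=\exp\left(\int_0^tf\,dM-\int_0^t\phi(f)\lambda\,ds\right).
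\]
Then $d\cE_t=\cE_{t-}(e^{f(t)}-1)\,dM_t$, so $\cE(f)$ is a local martingale starting at $1$. Suppose $f$ is real and $|f|\le1$. Then $\phi(\pm f)\le f^2$, and $\cE(\pm f)$ are positive supermartingales, each of which reaches the level $e^x$ with probability at most $e^{-x}$. Hence, with probability at least $1-2e^{-x}$,
\begin{equation}\label{ville}
\left|\int_0^tf\,dM\right|\le x+\int_0^tf^2\lambda\,ds\qquad\text{for all }t\ge0 .
\end{equation}

To a compact interval $J\subset[0,\infty)$ we attach the number
\[
\epsilon_J:=\left(\frac1n\int_Je^{-\kappa s}\,ds\right)^{1/2}+\frac1n\max_{s\in J}e^{-\kappa s}.
\]

\begin{proposition}\label{max}
Let $J=[a,b]$ and $x\ge1$. With probability at least $1-2e^{-x}$,
\[
\sup_{t\in J}|V_t-V_a|\le 2\alpha(1+2\alpha+2\mu)\,\epsilon_J(1+\epsilon_J)\,(x+V_a).
\]
\end{proposition}

\begin{proof}
Let $S<\infty$ be the left side, and put $\epsilon=\epsilon_J$ and $c=1/(1+2\alpha\epsilon)$. The function $f(s)=\frac{c}{n\epsilon}e^{-\kappa s}\mathbf 1_{(a,b]}(s)$ takes values in $[0,1]$. On $(a,b]$ we have $e^{-\kappa s}\lambda_s\le n(\mu\epsilon+V_a+S)$. Since $\int_Je^{-\kappa s}ds\le n\epsilon^2$, this gives $\int f^2\lambda\,ds\le c^2(\mu\epsilon+V_a+S)$. On the event \eqref{ville}, identity \eqref{V} now yields
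\[
S\le\frac{\alpha\epsilon}{c}\Big(x+c^2(\mu\epsilon+V_a+S)\Big)+\alpha\mu\epsilon^2 .
\]
The coefficient of $S$ on the right is $\alpha\epsilon c\le\frac12$. Therefore $S\le2\alpha\epsilon\big((1+2\alpha\epsilon)x+V_a+2\mu\epsilon\big)$, which implies the claim because $x\ge1$.
\end{proof}

\subsection{Preliminaries}

Write $\Delta_L:=\sup_{t\le L}|V_t-1|$, where $L$ may depend on $n$. If $\alpha$ and $\epsilon_{[0,L]}$ stay bounded, Proposition~\ref{max} gives $\Delta_L=\epsilon_{[0,L]}\,O_P(1)$. Taking $x=2\log n$ and applying the Borel--Cantelli lemma, it also gives, along the integers,
\begin{equation}\label{BC}
\epsilon_{[0,L]}\log n\to0\quad\Longrightarrow\quad\Delta_L\to0\ \text{ almost surely and in probability.}
\end{equation}
By \eqref{N}, and since $e^{\kappa t}+\beta\psi(t)=1+\alpha\psi(t)$, we have for $t\le L$
\begin{equation}\label{ZN}
|Z_t-ne^{\kappa t}|\le ne^{\kappa t}\Delta_L,\qquad
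|N_t-n\psi(t)|\le n\big(\psi(t)+\alpha^{-1}\big)\Delta_L .
\end{equation}

Two further consequences of Proposition~\ref{max} are proved in the appendix. A family of processes is called $C$-tight if, along every sequence $n\to\infty$, it is tight and all its limit points have continuous paths.

\begin{proposition}\label{tight}
Let $\rho=1$ with $\alpha$ fixed, or let $\rho=n$ with $\alpha=\beta+\gamma/n$. Then the processes $Y^n_t:=\sqrt{n/\rho}\,(V_{\rho t}-1)$ are $C$-tight in $D[0,T]$.
\end{proposition}

\begin{proposition}\label{gauss}
Fix $\alpha$ and $\beta$. For $1\le j\le k$, let $r_j\ge0$ and $c_j\in[0,\sqrt n]$ be numbers depending on $n$ such that
\[
\frac{w(r_j)}{n}\to0,\qquad \frac{\alpha^2}{n}\,c_jc_l\,w(r_j\wedge r_l)\to\Sigma_{jl}\in\mathbb R\qquad(1\le j,l\le k).
\]
Then $\big(c_j(V_{r_j}-1)\big)_{j\le k}$ converges in distribution to a centered Gaussian vector with covariance matrix $\Sigma$.
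\end{proposition}

We will use the continuous mapping theorem in the following form. A measurable map on $D[0,T]$ that is continuous for the uniform norm preserves convergence in distribution to a continuous process. This holds because $J_1$ convergence to a continuous path is uniform.

\subsection{Proof of Theorem~\ref{T1}}

We have $\epsilon_{[0,T]}\le Cn^{-1/2}$, so the theorem follows from \eqref{BC} and \eqref{ZN}. Real values of $n$ are handled at the end of Section~\ref{sec:T3}. \qed

\subsection{Proof of Theorem~\ref{T2}}

Apply Proposition~\ref{gauss} with fixed times $r_j$ and $c_j=\sqrt n$. The limiting covariance is $\alpha^2w(r_j\wedge r_l)$. Together with Proposition~\ref{tight} for $\rho=1$, this shows that $\sqrt n(V-1)\Rightarrow\alpha B_{w(\cdot)}$ in $D[0,T]$. Multiplying by $e^{\kappa t}$ gives the limit $G$ for $Z$. Identity \eqref{N} then gives the limit $H$ for $N$. \qed

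\subsection{Proof of Theorem~\ref{T3}}\label{sec:T3}

If $\kappa>0$, take $L=T\tau_n$. Then $\epsilon_{[0,L]}\le(\kappa n)^{-1/2}+n^{-1}$, while $e^{\kappa s\tau_n}=n^s$ and $\psi(s\tau_n)=(n^s-1)/\kappa$.

If $\kappa<0$, take $L=Tt_n$. Then $\epsilon_{[0,L]}\le Cn^{-(1-T)/2}$, while $e^{\kappa st_n}=n^{-s}$ and $\psi(st_n)=(1-n^{-s})/|\kappa|$.

In either case \eqref{ZN} bounds the two suprema in the theorem by $C\Delta_L$, and \eqref{BC} applies.

Finally, suppose that $n$ is real and $Z$ is nondecreasing in $n$. Indicating the initial value by a superscript, we have for integers $k\ge1$ and $k\le n\le k+1$
\[
\tfrac{k}{k+1}V^{(k)}\le V^{(n)}\le\tfrac{k+1}{k}V^{(k+1)} .
\]
For each of the three horizons $L=L(n)$ used in Theorems~\ref{T1} and \ref{T3}, the hypothesis of \eqref{BC} also holds with $L(n+1)$ in place of $L(n)$. So both bounds tend to $1$ uniformly on $[0,L(k+1)]$, almost surely. Hence $\Delta_L\to0$ almost surely along real $n$, and \eqref{ZN} applies as before. \qed

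\subsection{Proof of Theorem~\ref{T4}}

\subsubsection{Critical and nearly critical cases}

By Proposition~\ref{tight} with $\rho=n$, the processes $X^n_t:=Z_{nt}/n=e^{\gamma t}V_{nt}$ are $C$-tight. Let $\tilde X\ge0$ be a limit point. We show that it has the law of $X$.

Fix a continuous function $g>0$ on $[0,T]$, and let $u$ solve
\[
-u'=g+\gamma u-\tfrac12\beta^2u^2,\qquad u(T)=0 .
\]
Going backward from $T$, the solution stays nonnegative because $g>0$, and it stays finite because $-u'\le g+\gamma u$. So it exists on $[0,T]$. By It\^o's formula and \eqref{CIR},
\[
\exp\left(u(0)-u(t)X_t-\int_0^tgX\,ds+\beta\mu\int_0^tu\,ds\right)
\]
is a local martingale. It is bounded, so
\begin{equation}\label{laplace}
\E\exp\left(-\int_0^TgX\,ds\right)=\exp\left(-u(0)-\beta\mu\int_0^Tu\,ds\right).
\end{equation}

Now take $f(nt)=-\alpha_nu(t)/n$ and put $q_n:=n^2\phi(-\alpha_nu/n)$. We have
\[
dX^n_t=(\alpha_n\mu+\gamma X^n_t)\,dt+\frac{\alpha_n}{n}\,dM_{nt},\qquad
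\int_0^{nt}\phi(f)\lambda\,ds=\int_0^tq_n\Big(X^n+\frac\mu n\Big)\,ds .
\]
Integrating $u\,dX^n$ by parts gives
\[
\cE_{nt}(f)=\exp\left(u(0)-u(t)X^n_t-\int_0^tg_nX^n\,ds+\mu\int_0^t\Big(\alpha_nu-\frac{q_n}{n}\Big)ds\right),
\]
where $g_n:=q_n-u'-\gamma u$. Since $q_n\to\frac12\beta^2u^2$ uniformly, $g_n\to g$ uniformly. For large $n$ we therefore have $g_n\ge0$, so this local martingale is bounded and $\E\,\cE_{nT}(f)=1$. Letting $n\to\infty$ along the subsequence shows that $\tilde X$ also satisfies \eqref{laplace}.

Let $g(s)\,ds$ tend weakly to $\sum_j\theta_j\delta_{s_j}$, with $\theta_j\ge0$. As $X$ and $\tilde X$ are continuous, their finite-dimensional distributions have the same Laplace transforms. Thus $X^n\Rightarrow X$. The limit for $N$ follows from
\[
\frac{N_{nt}}{n^2}=\frac{X^n_t-1}{\alpha_nn}+\frac{\beta}{\alpha_n}\int_0^tX^n_s\,ds. \tag*{\qed}
\]

\subsubsection{Super-critical case}

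Put $\ell=t\tau_n/2$, $L=T\tau_n$ and $U:=\sqrt n(V-1)$. Since $w(\ell)\to1/\kappa$, Proposition~\ref{gauss} gives $U_\ell\Rightarrow\xi$. Moreover $\sqrt n\,\epsilon_{[0,L]}\le C$ and $\sqrt n\,\epsilon_{[\ell,L]}\to0$, so Proposition~\ref{max} gives
\[
\sup_{0\le r\le L}|U_r|=O_P(1),\qquad\sup_{\ell\le r\le L}|U_r-U_\ell|=o_P(1).
\]
The first process in the statement is $U_{s\tau_n}$, so it converges to $\xi$. By \eqref{N}, the second is
\[
\frac1\alpha\left(U_r+\beta\int_0^re^{-\kappa(r-v)}U_v\,dv\right),\qquad r=s\tau_n\in[2\ell,L].
\]
The weight $e^{-\kappa(r-v)}dv$ gives mass at most $e^{-\kappa\ell}/\kappa\to0$ to $[0,\ell]$, and mass tending to $1/\kappa$ to $[\ell,r]$, uniformly in $r$. So, uniformly in $r$, the expression equals
\[
\alpha^{-1}(1+\beta/\kappa)U_\ell+o_P(1)=U_\ell/\kappa+o_P(1). \tag*{\qed}
\]

\subsubsection{Sub-critical case}

Given $s_1,\dots,s_k\in[0,1)$, apply Proposition~\ref{gauss} with $r_j=s_jt_n$ and $c_j=n^{(1-s_j)/2}$. The variables $c_j(V_{r_j}-1)$ are those in the statement. We have $w(r_j)=(n^{s_j}-1)/|\kappa|=o(n)$, and
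\[
\frac{\alpha^2}{n}c_jc_l\,w(r_j\wedge r_l)=\frac{\alpha^2}{|\kappa|}\cdot\frac{n^{s_j\wedge s_l}-1}{n^{(s_j+s_l)/2}} .
\]
This tends to $\alpha^2/|\kappa|$ if $s_j=s_l>0$, and to $0$ otherwise. \qed

\section{Appendix}

\subsection{Proof of Proposition~\ref{tight}}

We use the Arzel\`a--Ascoli criterion \cite[Theorem~15.5]{Billingsley}: processes $Y^n$ in $D[0,T]$ with $Y^n_0=0$ are $C$-tight if, for every $\eta>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\Big(\sup_{|t-s|\le\delta}|Y^n_t-Y^n_s|>\eta\Big)=0 .
\]
In both cases $\alpha$ is bounded and $\kappa\rho$ is constant, so $e^{-\kappa s}\le C$ on $[0,\rho T]$. Thus $\epsilon_{[0,\rho T]}\le C$, and $\Delta_{\rho T}=O_P(1)$.

Cut $[0,\rho T]$ into $m\ge2$ equal intervals. For $n\ge m$, each of them has $\epsilon_J\le C\sqrt{\rho/(mn)}$. Apply Proposition~\ref{max} to each, with $x=2\log m$. Two times at distance at most $\rho T/m$ lie in the same interval or in adjacent ones. So, outside an event of probability at most $2/m$,
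\[
\sup_{|t-s|\le T/m}|Y^n_t-Y^n_s|\le\frac{C}{\sqrt m}\big(\log m+\Delta_{\rho T}\big),
\]
with $C$ independent of $m$ and $n$. Let $n\to\infty$ and then $m\to\infty$. \qed

\subsection{Proof of Proposition~\ref{gauss}}

Let $L=\max_jr_j$. Since $e^{-\kappa s}=1-\kappa w(s)$ and $w(L)=o(n)$, we have $\epsilon_{[0,L]}\to0$, and hence $\Delta_L=o_P(1)$. Also $c_jw(r_j)/n\to0$, because its square is the product of the bounded quantity $c_j^2w(r_j)/n$ and $w(r_j)/n$.

Fix $\theta\in\mathbb R^k$, and set
\[
v:=\theta^\top\Sigma\theta,\qquad f(s):=\frac\alpha ne^{-\kappa s}\sum_j\theta_jc_j\mathbf 1_{\{s\le r_j\}} .
\]
By \eqref{V} and the preceding remarks,
\[
\sum_j\theta_jc_j(V_{r_j}-1)=\int_0^Lf\,dM+o(1),\qquad
\sup|f|\le\frac\alpha n\sum_j|\theta_j|c_j\big(1+|\kappa|w(r_j)\big)\to0 .
\]
The hypothesis gives $\int_0^Lf^2\,ne^{\kappa s}ds\to v$. On $[0,L]$ we have $|\lambda_s/(ne^{\kappa s})-1|\le\Delta_L+\mu\epsilon_{[0,L]}$, so $\int_0^Lf^2\lambda\,ds=v+o_P(1)$.

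Let $\sigma:=L\wedge\inf\{t:\int_0^tf^2\lambda\,ds\ge v+1\}$. Then $\PP(\sigma=L)\to1$. For $t\le\sigma$,
\[
|\cE_t(if)|=\exp\left(\int_0^t(1-\cos f)\lambda\,ds\right)\le e^{(v+1)/2},
\]
so $\E\,\cE_\sigma(if)=1$. Since $|\phi(iy)+y^2/2|\le|y|^3/6$ for real $y$, and $\sup|f|\to0$,
\[
\cE_\sigma(if)=\exp\left(i\int_0^Lf\,dM+\frac v2\right)+o_P(1).
\]
The error term is bounded, so taking expectations gives $\E\exp(i\int_0^Lf\,dM)\to e^{-v/2}$. L\'evy's continuity theorem completes the proof. \qed

\end{document}
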